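\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde O}
\newcommand{\op}{\mathrm{op}}

\title{Exact Rates in the Third and Fourth Moment Phenomena\\ for Monochromatic Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the vertices of a graph with $M$ edges independently, red with probability $p$ and blue with probability $q=1-p$. Athreya et al.\ characterized asymptotic normality of the number of monochromatic edges for fixed $p$, and left the rate of convergence open. We find the order of the Kolmogorov and Wasserstein distances to the normal law. For $p=\frac12$ it is $M^{-1/2}+N(K_3)M^{-3/2}+N(C_4)M^{-2}$, where $N$ counts subgraphs. For $pq<\frac1{10}$ it is the Lyapunov ratio of the degree sequence. Both statements hold for every graph. For the remaining $p$, the first five cumulants give the order when the maximum degree is at most $\sqrt M/\log^2M$. The threshold $\frac1{10}$ is sharp: in the remaining range, graphs with asymptotically equal motif counts can have different rates. We also obtain the exact rate, and a necessary and sufficient condition for normality, when $p\to0$, and a criterion for $p\to\frac12$ that is necessary outside one critical window.
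\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with $M\ge1$ edges. Give each vertex, independently, the color red with probability $p\in(0,1)$ and the color blue with probability $q=1-p$. Let $T$ count the monochromatic edges and put $U=(T-\E T)/\sqrt{\Var T}$. For $p=\frac12$ this is a quadratic form in random signs, and for general $p$ it describes the null behavior of edge-count two-sample tests.

Along graph sequences with $M\to\infty$, asymptotic normality of $U$ at $p=\frac12$ is equivalent to $\E U^4\to3$ \cite{BDM}. Athreya, Bhattacharya, Dahiya, Das, Ghoshal, Maniyar and Roy \cite{A} proved that for fixed $p\ne\frac12$ it is equivalent to $\E U^3\to0$, and that this condition is sufficient but not necessary when $p\to0$. They pose the precise rate of convergence, in any metric, as an open question. This paper gives matching upper and lower bounds in two metrics, and shows exactly for which $p$ they can be expressed through motif counts for all graphs.

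\subsection{Rates of Convergence for Monochromatic Edges}

Write $d_i$ for the degrees, $\Delta=\max_id_i$, $D_r=\sum_id_i^r$, and $N(H)=N(H,G)$ for the number of copies of $H$ in $G$. Set $m=p-q$ and $\sigma^2=4\Var T$. Let $\kappa_r$ be the cumulants of $U$, so that $\kappa_3=\E U^3$ and $\kappa_4=\E U^4-3$, and define
\[
\Lambda=\sigma^{-1}+|\kappa_3|+|\kappa_4|+|\kappa_5|,\qquad
\ell=\frac1{D_2}\sum_id_i^2\min\Big\{1,\frac{d_i}\sigma\Big\}.
\]
Throughout, $\dist$ is either the Kolmogorov or the Wasserstein ($L^1$) distance between $U$ and $Z\sim N(0,1)$; every statement holds for both. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants never depend on $G$.

\paragraph{The Fixed $p$ Regime:} There are three cases.

\begin{theorem}\label{thm:fixed}
Fix $p\in(0,1)$. The following hold for every graph, with constants depending only on $p$.
\begin{enumerate}
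\item[$(i)$] If $p=\frac12$, then
\[
\dist\asymp\frac1{\sqrt M}+\frac{N(K_3)}{M^{3/2}}+\frac{N(C_4)}{M^2}\asymp\sigma^{-1}+|\kappa_3|+|\kappa_4|\asymp\Lambda .
\]
\item[$(ii)$] If $pq<\frac1{10}$, then $\dist\asymp D_3/D_2^{3/2}\asymp\sigma^{-1}+|\kappa_3|\asymp\Lambda$.
\item[$(iii)$] If $\frac1{10}\le pq<\frac14$, then
\[
\Lambda\lesssim\dist\lesssim D_3/D_2^{3/2}\lesssim\sigma^{-1/3}+|\kappa_3| .
\]
Moreover, $\dist\asymp\Lambda$ whenever $\Delta\log^2M\le\sqrt M$.
\end{enumerate}
\end{theorem}

Letting $M\to\infty$ recovers the third moment characterization of \cite{A} and, since $N(K_3)\lesssim M+\sqrt{M\,N(C_4)}$, the fourth moment characterization of \cite{BDM}. It is natural to expect $\dist\asymp\Lambda$ for all graphs in case $(iii)$ too. This is false for every $p$ in that range.

\begin{prop}\label{prop:sharp}
Suppose $\frac1{10}\le pq<\frac14$. There are graph sequences $G_n$ and $G_n'$ with $N(H,G_n)/N(H,G'_n)\to1$ for every connected $H$ with at least one edge, both satisfying
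\[
\Delta\asymp\sqrt M\asymp n,\qquad\sigma^{-1/3}\asymp n^{-1/2},\qquad\Lambda=O(1/n),
\]
such that $\dist\asymp n^{-1/2}$ for $G_n$ and $\dist=o(n^{-1/2})$ for $G_n'$.
\end{prop}

Thus $\dist\asymp\Lambda$ holds for all graphs if and only if $p=\frac12$ or $pq<\frac1{10}$. In case $(iii)$ the exponent $\frac13$ is optimal, the degree condition is optimal up to the logarithms, and the asymptotics of the motif counts do not determine the rate.

\paragraph{The Varying $p$ Regime:} Case $(ii)$ has a version that is uniform down to $p=0$.

\begin{theorem}\label{thm:sparse}
Let $\gamma>0$. If $pq\le\frac1{10}-\gamma$, then $\dist\asymp\ell$ for every graph, with constants depending only on $\gamma$.
\end{theorem}

\begin{theorem}\label{thm:vary}
Let $G_n$ be graphs with $M\to\infty$, colored with probabilities $p_n\to p\in[0,1]$.
\begin{enumerate}
\item[$(i)$] If $p\ne\frac12$, then $U\stackrel D\to N(0,1)$ if and only if $\ell\to0$.
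\item[$(ii)$] If $p=\frac12$, then the conditions
\begin{equation}\label{eq:crit}
|m|\Delta=o(\sigma)\qquad\text{and}\qquad N(C_4)=o(\sigma^4)
\end{equation}
imply $U\stackrel D\to N(0,1)$. They are also necessary, provided that no subsequence satisfies both $m^2M\asymp1$ and $\Delta\asymp M$.
\end{enumerate}
\end{theorem}

We do not know whether the proviso in $(ii)$ can be removed. In the window it excludes, the third and fourth moment conditions can hold together while normality fails (Example~\ref{ex:window}).

\subsection{Remarks and Overview of Proofs}

Theorem~\ref{thm:fixed}$(i)$ is a discrete counterpart of the optimal fourth moment theorem of Nourdin and Peccati \cite{NP} on Wiener space. For independent summands, two-sided estimates of Berry--Esseen type appear in \cite{HB}. We compare our results with earlier bounds for the coloring model.

\begin{itemize}
\item For $p=\frac12$ put $\delta=M^{-1/2}+N(C_4)/M^2$. Bhattacharya, Fang and Yan \cite{BFY} bound the Kolmogorov distance by $O(\delta^{1/5})$, and \cite{A} deduces the Wasserstein bound $O(\delta^{1/10})$. The Wasserstein bound of Fang \cite{Fang} is never smaller than order $M^{-1/4}$. General bounds for quadratic forms (see \cite{PS} and its references) involve the spectrum or the largest influence, and are not small for a star. By Theorem~\ref{thm:fixed}, the rate is exactly $M^{-1/2}$ for all $C_4$-free graphs and exactly $\delta$ for all triangle-free graphs.

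\item For fixed $p\ne\frac12$, the Wasserstein bound in \cite{A} has order $\sqrt{D_4}/D_2$, which is at least $D_3/D_2^{3/2}$ and can be larger by a power of $M$. The Wasserstein \emph{upper} bound $D_3/D_2^{3/2}$ can also be derived from \cite{BKR}. The Kolmogorov bounds for dependency graphs in \cite{JL,CSZ} involve the maximum degree. The lower bounds here are new to our knowledge.
\end{itemize}

The proofs estimate the defect in the differential equation for the Gaussian characteristic function, a method due to Tikhomirov \cite{Tik}.

\paragraph{Biased colorings:} Every error term is an average of characteristic functions with a few colors fixed. These satisfy the same approximate equation, so a recursion gives the required decay.

\paragraph{Balanced colorings:} We orient edges by degree, as in \cite{Fang,BFY}, and separate the vertices of high degree, as in \cite{BDMM}. The usual Cauchy--Schwarz step then gives only $\sqrt\delta$. We gain a second factor $\sqrt\delta$ by computing the second-order Walsh coefficients of $e^{\ii tU}$ up to that accuracy. High frequencies are handled by decoupling (see, for example, \cite{KS}) and an estimate for $0/1$ matrices.

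\subsection{Outline of the Paper}

Section~\ref{sec:cum} contains cumulant computations and Fourier criteria. Section~\ref{sec:cf} proves the two main estimates, and Section~\ref{sec:proofs} deduces the theorems. Section~\ref{sec:ex} gives the examples, including the proof of Proposition~\ref{prop:sharp}.

\section{Cumulants and Convergence Criteria for $U$}\label{sec:cum}

Let $R_i=1$ if $i$ is red and $R_i=-1$ otherwise. Put $\zeta_i=R_i-m$ and $v=4pq=1-m^2$, so that $\zeta_i^2=v-2m\zeta_i$. Let $E$ be the edge set, $A$ the adjacency matrix and $d$ the degree vector. Then
\begin{equation}\label{eq:S}
S:=\sigma U=\sum_{ij\in E}(R_iR_j-m^2)=m\sum_id_i\zeta_i+\sum_{ij\in E}\zeta_i\zeta_j,\qquad
\sigma^2=vm^2D_2+v^2M .
\end{equation}
In particular $vm^2D_2\le\sigma^2\le vD_2$. We write
\[
\varphi(t)=\E e^{\ii tU},\qquad \eps(t)=\varphi'(t)+t\varphi(t),\qquad\theta=t/\sigma .
\]
Both functions are entire. We call $p$ \emph{regular} when it ranges over a compact subset of $(0,1)\setminus\{\frac12\}$, on which constants may depend. For regular $p$ we have $\sigma^2\asymp D_2$, $\Delta\lesssim\sigma$ and $\sigma^{-1}\lesssim\ell\asymp D_3/D_2^{3/2}$.

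\subsection{Cumulants in Terms of Motif Counts}

Cumulants of $S$ are sums of joint cumulants of the variables $Y_{ij}=R_iR_j$, over tuples of edges with connected union. A connected graph on $k$ vertices has at most $kD_{k-1}$ homomorphisms into $G$: choose a vertex whose image has the largest degree, and explore a spanning tree from it. We call this the \emph{rooted count}.

\begin{lemma}\label{lem:cum}
Let $p$ be regular.
\begin{enumerate}
\item[$(a)$] $\sigma^3\kappa_3=-m^2v\,(2m^2D_3-3v\,d^\top\!Ad)+O(D_2)$. Hence $\ell\lesssim|\kappa_3|+\sigma^{-1/3}$. If $pq\le\frac1{10}-\gamma$, then $\ell\le C_\gamma(|\kappa_3|+\sigma^{-1})$.
\item[$(b)$] $|\kappa_r|\le(4e)^rr!\,D_r/\sigma^r$ for all $r\ge3$.
\item[$(c)$] If $pq\ge\frac1{10}$, then $D_5/\sigma^5\lesssim|\kappa_5|+\sigma^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Expanding \eqref{eq:S} and using $\E\zeta_i^3=-2mv$ gives, for every $p$,
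\begin{equation}\label{eq:third}
\E S^3=-2m^4vD_3+3m^2v^2d^\top\!Ad-6m^2v^2D_2+4m^2v^2M+6v^3N(K_3).
\end{equation}
The last three terms are $O(D_2)$. As observed in \cite{A}, $d^\top\!Ad\le3D_2^{4/3}$: pairs with an endpoint of degree at most $\tau=D_2^{1/3}$ contribute at most $2\tau D_2$, and the others at most $(D_2/\tau)^2$. This gives the first bound on $\ell$. For the second, note that $d^\top\!Ad\le D_3$ and $2m^2-3v=2-20pq$.

$(b)$ By the tree bound of \cite[Section 9.3]{FMN}, $|\kappa(Y_{e_1},\dots,Y_{e_r})|$ is at most $2^{r-1}$ times the number of trees on $\{1,\dots,r\}$ in which $e_a\cap e_b\ne\emptyset$ for all adjacent $a,b$. For each of the $r^{r-2}$ trees, the rooted count in the line graph bounds the number of such tuples by $r\sum_{ij\in E}(d_i+d_j)^{r-1}\le r2^{r-2}D_r$.

$(c)$ Tuples spanning at most five vertices contribute $O(D_4)=O(D_2^2)$ to $\sigma^5\kappa_5$. The others span trees with five edges. Stars contribute $m^5\kappa_5(R_1)D_5+O(D_4)$, and $\kappa_5(R_1)=32pq(1-2p)(1-12pq)\ne0$. Any other tree has a path of length two starting from each vertex. A vertex $i$ starts at most $\sum_{j\sim i}d_j\le\sqrt{d_iD_2}$ such paths in $G$. The rooted count is therefore at most $6\sum_id_i^{7/2}\sqrt{D_2}\le6\sqrt{D_5}\,D_2$. So $D_5\lesssim\sigma^5|\kappa_5|+\sqrt{D_5}\,D_2+D_2^2$, which implies $(c)$.
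\end{proof}

By $(b)$, for regular $p$ there is $c>0$ such that, for complex $|t|\le c\sigma/\Delta$, the series
\[
\frac{\eps(t)}{\varphi(t)}=\sum_{r\ge3}\frac{\ii^r\kappa_rt^{r-1}}{(r-1)!}
\]
converges and has modulus at most $|t|/2$. On this disc, then, $|\varphi(t)|\le e^{|t|^2}$, with $|\varphi(t)|\le e^{-t^2/4}$ for real $t$, and
\begin{equation}\label{eq:series}
|\eps(t)|\lesssim|\varphi(t)|\min\big\{\ell|t|^2,\ |\kappa_3||t|^2+|\kappa_4||t|^3+D_5\sigma^{-5}|t|^4\big\}.
\end{equation}

\begin{lemma}\label{lem:fourth}
For every $p$, with $P_5$ the path on five vertices and an absolute constant in the error,
\[
\sigma^4\kappa_4=24N(C_4)-2M+24m^2v^3N(P_5)+O(m^2D_3+m^4D_4).
\]
\end{lemma}

\begin{proof}
Each joint cumulant is an even polynomial in $m$. The $O(D_3)$ tuples spanning at most four vertices contribute $24N(C_4)-2M$ at $m=0$, and each changes by $O(m^2)$. A tuple spanning $P_5$ has joint cumulant $m^2v^3$. The other $O(D_4)$ tuples span trees with four vertices of odd degree, so their joint cumulants are $O(m^4)$.
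\end{proof}

Number the vertices so that $d_1\ge d_2\ge\cdots$. Let $A^-_{jk}=A_{jk}\mathbf 1\{k<j\}$, with row sums $d_j^-$. For matrices, $\|\cdot\|$ is the Hilbert--Schmidt norm, $\langle\cdot,\cdot\rangle$ is the entrywise bilinear pairing, and a superscript $\circ$ sets the diagonal to zero. Put $\mathsf C=((A^-)^\top A)^\circ$.

\begin{lemma}\label{lem:order}
We have $\sum_j(d_j^-)^{1/2}d_j^{3/2}\le(2M)^{3/2}$ and
\[
\|\mathsf C\|^2\le\langle\mathsf C,A^2\rangle\le8N(C_4)+(2M)^{3/2}.
\]
A submatrix of $A^-$ with column sums at most $s$ has squared operator norm at most $s+\|\mathsf C\|$.
\end{lemma}

\begin{proof}
The first bound follows from $d_j^-d_j\le\sum_{k<j}d_k\le2M$. The codegrees $c_{kl}=(A^2)_{kl}$ satisfy $\mathsf C_{kl}\le c_{kl}$ and
\begin{equation}\label{eq:codeg}
\sum_{k\ne l}c_{kl}(c_{kl}-1)=8N(C_4).
\end{equation}
Since $\sum_{k,l}\mathsf C_{kl}\le\sum_jd_j^-d_j\le(2M)^{3/2}$, the second bound follows. For a submatrix $B$, the diagonal of $B^\top B$ consists of the column sums, and its other entries are at most those of $\mathsf C$.
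\end{proof}

\subsection{Criteria for Upper and Lower Bounds}

Splitting the integral at $t/2$ shows that, for $t,K\ge0$ and $w\ge w_0>0$,
\begin{equation}\label{eq:ode}
\int_0^te^{w(s^2-t^2)/2}(1+s)^{1-K}\,ds\le C_{K,w_0}(1+t)^{-K}.
\end{equation}

\begin{lemma}\label{lem:fourier}
The following hold for every $p$.
\begin{enumerate}
\item[$(a)$] If $t_*\ge1$ and $|\eps(t)|\le\eta|t|(1+|t|)^{-3}$ on $[-t_*,t_*]$, then $\dist\lesssim\eta+1/t_*$.
\item[$(b)$] For $\chi\in C_c^\infty(\mathbb R)$, we have $|\int\chi\eps|\le C_\chi\dist$.
\item[$(c)$] If $|\eps|\le\eta$ on the complex disc $|t|\le c_0$, then $|\kappa_3|+|\kappa_4|+|\kappa_5|\le\alpha\eta+C_{\alpha,c_0}\dist$ for every $\alpha>0$.
\item[$(d)$] $\dist\gtrsim\min\{1,\sigma^{-1}\}$.
\item[$(e)$] If $|\varphi|\le\eta\le1$ on a real interval of length at least one, then $|\varphi'|\le5\sqrt\eta$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
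$(a)$ The function $u=\varphi-e^{-t^2/2}$ solves $u'+tu=\eps$ with $u(0)=0$. By \eqref{eq:ode}, $|u|\lesssim\eta\min\{t^2,(1+|t|)^{-3}\}$. So $f=u/t$ satisfies $|f|+|f'|\lesssim\eta(1+|t|)^{-3}$. Esseen's smoothing inequality bounds the Kolmogorov distance by $C\int_{-t_*}^{t_*}|f|+C/t_*$.

For the Wasserstein distance, take an independent integrable $Y$ whose characteristic function $k$ is supported in $[-1,1]$. Adding $Y/t_*$ to $U$ and $Z$ changes the distance by $O(1/t_*)$. The difference of the two new distribution functions has Fourier transform $\ii f(t)k(t/t_*)$. By Cauchy--Schwarz and Plancherel, its $L^1$ norm is at most a constant times the sum of the $L^2$ norms of this transform and its derivative, which is $O(\eta)$.

$(b)$ We have $\int\chi\eps=\E f(U)-\E f(Z)$ for the Schwartz function $f(x)=\int(t\chi-\chi')e^{\ii tx}dt$. This is bounded by $(\|f'\|_1+\|f'\|_\infty)\dist$.

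$(c)$ Cauchy's estimates give, for $|t|\le c_0/2$,
\[
\eps(t)=-\tfrac\ii2\kappa_3t^2+\tfrac16\kappa_4t^3+\tfrac\ii{24}(\kappa_5+6\kappa_3)t^4+O(\eta|t|^5).
\]
For $r\in\{2,3,4\}$ choose $\chi_r\in C_c^\infty(-1,1)$ with $\int\chi_rt^s\,dt=\mathbf 1\{r=s\}$ for $s\le4$. Applying $(b)$ to $\chi_r(t/h)$ bounds the coefficient of $t^r$ by $C_h\dist+O(h\eta)$. Now take $h$ small.

$(d)$ The variable $U$ lives on a translate of $(2/\sigma)\mathbb Z$. For the Kolmogorov distance use a gap of this lattice inside $[-1,1]$. For the Wasserstein distance use the distance to the lattice as a test function.

$(e)$ Use Taylor's formula with $|\varphi''|\le1$ and step $\sqrt\eta/2$.
\end{proof}

\section{Estimates for the Characteristic Function of $U$}\label{sec:cf}

This section proves the following two results.

\begin{prop}\label{prop:biased}
$(a)$ If $|m|\ge m_0>0$, then $\dist\lesssim\ell$, with a constant depending only on $m_0$.

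$(b)$ There is $p_0>0$ such that $\dist\gtrsim\ell$ for $p\le p_0$, with an absolute constant.
\end{prop}

\begin{prop}\label{prop:balanced}
Let $p=\frac12$, $\delta=M^{-1/2}+N(C_4)/M^2$ and $\eta=\delta+N(K_3)/M^{3/2}$. There are absolute constants $\delta_0,c_0>0$ such that, if $\delta\le\delta_0$, then $|\eps(t)|\lesssim\eta(1+|t|)^{-3}$ on
\[
\mathcal D=\{t\in\mathbb R:|t|\le1/(2\delta)\}\cup\{t\in\mathbb C:|t|\le c_0\}.
\]
\end{prop}

In both proofs $h_j=\sum_{k\sim j}R_k$. For a function $g$ of the signs, $\E_jg$ is its average over $R_j$. When $g$ is the exponential of a multilinear polynomial, $g_{j,\tau}$ is obtained by substituting $\tau\in[-1,1]$ for $R_j$.

\subsection{Proof of Proposition~\ref{prop:biased}}

For a vertex set $\Pi$ and $y\in[-1,1]^\Pi$, substitute $y_k$ for $R_k$, $k\in\Pi$, in $S$ and in every $h_j$. Let $S_y$ be the resulting version of $S$, centered. Put
\[
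g=e^{\ii\theta S_y},\qquad\varphi_y(t)=\E g,\qquad w_y=\Var S_y/\sigma^2,\qquad\psi_k(t)=\sup_{|\Pi|\le k,\,y}|\varphi_y(t)| .
\]
Sums below run over vertices outside $\Pi$. With $a_j=\E h_j$ and $W_j=(a_j+h_j)/2$, we have $S_y=\sum_j\zeta_jW_j$. Set $\bar g_j=\frac12\int_{-1}^1g_{j,\tau}d\tau$. Since $\partial_\tau g_{j,\tau}=\ii\theta h_jg_{j,\tau}$,
\begin{equation}\label{eq:ibp}
\E_j[\zeta_jg]=\frac v2(g_{j,1}-g_{j,-1})=\ii\theta vh_j\bar g_j,\qquad
\bar g_j-\E_jg=-\frac{\ii\theta h_j}2\int_{-1}^1(m+\tau)g_{j,\tau}\,d\tau .
\end{equation}
Let $\Gamma=v\sum_jW_jh_j$, so that $\E\Gamma=\Var S_y$. The first identity gives
\begin{equation}\label{eq:pinned}
\varphi_y'+w_yt\varphi_y=-\frac t{\sigma^2}\Big(\E[(\Gamma-\E\Gamma)g]+v\sum_j\E[W_jh_j(\bar g_j-\E_jg)]\Big).
\end{equation}
Using $\zeta_k^2=v-2m\zeta_k$, we also have
\[
\Gamma-\E\Gamma=v\sum_j\sum_{k\sim j}\zeta_kW_{jk},\qquad W_{jk}=\tfrac32a_j-m+\tfrac12\sum_{l\sim j,\,l\ne k}\zeta_l .
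\]
Each of $h_j$, $W_j$, $W_{jk}$ is an affine function of the signs whose coefficients have total absolute value $O(d_j)$. By conditioning, a product of at most three signs times $g_{j,\tau}$ has expectation at most $\psi=\psi_{|\Pi|+4}(t)$ in modulus. Hence \eqref{eq:ibp} yields
\[
|\E[\zeta_kW_{jk}g]|\lesssim vd_j\min\{1,|\theta|d_k\}\psi,\qquad
|\E[W_jh_j(\bar g_j-\E_jg)]|\lesssim d_j^2\min\{1,|\theta|d_j\}\psi .
\]
For nonnegative increasing $f$ we have $d_jf(d_k)\le d_jf(d_j)+d_kf(d_k)$. Therefore
\begin{equation}\label{eq:rec}
|\E[(\Gamma-\E\Gamma)g]|\lesssim v^2(1+|t|)\ell D_2\psi,\qquad
|\varphi_y'+w_yt\varphi_y|\lesssim\ell|t|(1+|t|)\psi .
\end{equation}

\begin{proof}[Proof of $(a)$]
As $\dist\le2$, we may assume $\ell\le c$ for a small constant $c$. Since $\sigma^2\le D_2$, we have $\Delta^3\le\ell D_2^{3/2}$. Extend $a$ by zero on $\Pi$. Then
\[
\|a-md\|_2\le\sum_{k\in\Pi}(d_k+2\sqrt{d_k})\le3|\Pi|\ell^{1/3}\sqrt{D_2}.
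\]
So $w_y\ge v\|a\|_2^2/\sigma^2\ge m_0^2/4$ whenever $|\Pi|\le k_0:=m_0\ell^{-1/3}/6$.

Let $\beta_k=\sup_{|t|\le c/\ell}(1+|t|)^5\psi_k(t)$, which is at most $(1+c/\ell)^5$. Solving \eqref{eq:rec} and using \eqref{eq:ode} gives, for $k\le k_0$ and $c$ small enough,
\[
\beta_k\le C+C\ell(1+c/\ell)\beta_{k+4}\le C+\tfrac12\beta_{k+4}.
\]
Iterating, $\beta_4\le2C+2^{-\lfloor k_0/4\rfloor}(1+c/\ell)^5\lesssim1$. Now \eqref{eq:rec} with $\Pi=\emptyset$ gives $|\eps(t)|\lesssim\ell|t|(1+|t|)^{-4}$ for $|t|\le c/\ell$. Apply Lemma~\ref{lem:fourier}$(a)$.
\end{proof}

\begin{proof}[Proof of $(b)$]
Take $p\le\frac14$, $\Pi=\emptyset$ and $t\in[\frac14,\frac12]$. By \eqref{eq:rec}, the first term in \eqref{eq:pinned} contributes $O(p\ell)$. Let $f_j=\min\{1,d_j/\sigma\}$ and $\rho(x)=(e^{2\ii x}-1)/(2\ii)-x$, so that $|\rho'(x)|\le2\min\{1,|x|\}$. Since $\E_jg=g_{j,-1}+O(pf_j)$, identity \eqref{eq:ibp} gives
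\[
\theta h_j(\bar g_j-\E_jg)=g_{j,-1}\rho(\theta h_j)+O(p\theta d_jf_j).
\]
We have $\E|h_j+d_j|=\E|W_j+d_j|=2pd_j$ and $|\E g_{j,-1}-\varphi|\le2p$. Replacing $h_j$ and $W_j$ by $-d_j$ in \eqref{eq:pinned} therefore gives
\[
\eps(t)=\varphi(t)\omega(t)+O(p\ell),\qquad\omega(t)=\frac v\sigma\sum_jd_j\rho(-\theta d_j).
\]
For $x\ge0$, the number $\rho(-x)=x-\frac12\sin2x+\ii\sin^2x$ lies in the first quadrant and has modulus $\asymp\min\{x,x^2\}$. So $\omega(t)$ lies in that quadrant and $|\omega(t)|\asymp\ell$. As $|\varphi(t)-1|\le\frac18$, we get $\operatorname{Re}(e^{-\ii\pi/4}\eps(t))\gtrsim\ell$ for small $p$. Apply Lemma~\ref{lem:fourier}$(b)$ with a nonzero $\chi\ge0$ supported in $[\frac14,\frac12]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:balanced}}

Here $\sigma^2=M\ge\delta^{-2}$ and $g=e^{\ii\theta S}$. We use hypercontractivity \cite[Chapter 9]{OD}: a polynomial $F$ of degree $k$ in fair signs satisfies $\|F\|_r\le(r-1)^{k/2}\|F\|_2$ for $r\ge2$. In particular, there is $c_0>0$ with $\E e^{4c_0|F|}\lesssim1$ whenever $k\le2$ and $\|F\|_2\le1$.

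Let $\cH=\{i:d_i>60\sqrt\delta M\}$, an initial segment of the degree order, and let $\cL$ be its complement. Write $e(\cdot)$ for numbers of edges. Then
\[
|\cH|\le\frac1{30\sqrt\delta}\le M^{1/4},\qquad e(\cH)\le\frac{\sqrt M}2 .
\]
Put $\mathsf A=A/\sqrt M$ and $\mathsf K=(\mathsf A^2)^\circ$. Subscripts denote submatrices, and a dot denotes all indices. Each row of $A^2$ has sum at most $2M$, so \eqref{eq:codeg} gives $\|\mathsf K_{\cH\cdot}\|^2\le(8N(C_4)+2M|\cH|)/M^2$. Together with Lemma~\ref{lem:order}, this shows
\begin{equation}\label{eq:struct}
\|\mathsf K_{\cH\cdot}\|\le\sqrt{8\delta},\qquad\|\mathsf A_{\cH\cH}\|\le\sqrt\delta,\qquad\|\mathsf C\|\lesssim\sqrt\delta M,\qquad\beta:=\|\mathsf A_{\cL\cL}\|_\op\lesssim\delta^{1/4}.
\end{equation}

We need two lemmas, which are proved at the end of the section.

\begin{lemma}\label{lem:matrix}
Let $B$ be a $0/1$ matrix with $\nu\ge1$ ones and operator norm $\lambda$. Let $y$ be the difference of two independent vectors of independent fair signs. For real $|\theta|\le\frac12$,
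\[
\E\prod_j|\cos(\theta(By)_j)|\le\exp\big(-c\min\{\theta^2\nu,\sqrt\nu/\lambda\}\big).
\]
\end{lemma}

\begin{lemma}\label{lem:decay}
Let $\delta\le\delta_0$, and let $g_*$ be $g$ or some $g_{j,\tau}$ with $j\in\cL$. For real $|\theta|\le\frac12$ and every polynomial $F$ of degree at most six,
\[
|\E[Fg_*]|\lesssim\|F\|_2\exp\big(-c\min\{t^2,\delta^{-1/4}\}\big).
\]
\end{lemma}

Write $X=\tO(Y)$ if $|X|\le C_KY(1+|t|)^{-K}$ on $\mathcal D$ for every $K$. This notation absorbs powers of $t$. By Lemma~\ref{lem:decay} on the real segment, and by Cauchy--Schwarz on the disc,
\begin{equation}\label{eq:tO}
\E[Fg_*]=\tO(\|F\|_2)\qquad(\deg F\le6).
\end{equation}
We will also use the identity $\sin x-x\cos x=\frac{x^3}4\int_{-1}^1(1-\tau^2)e^{\ii\tau x}d\tau$. For $W$ not involving $R_j$, it gives
\begin{equation}\label{eq:zb}
\E[R_jWg]=\ii\theta\,\E[Wh_jg]+\frac{\ii\theta^3}4\int_{-1}^1(1-\tau^2)\E[Wh_j^3g_{j,\tau}]\,d\tau .
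\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
Define a symmetric matrix by $\mathsf G_{kl}=\E[R_kR_lg]$ for $k\ne l$ and $\mathsf G_{kk}=0$. By \eqref{eq:tO} and duality, $\|\mathsf G\|=\tO(1)$.

\emph{Step 1: the differential equation.} Write $S=S_\cH+\sum_{j\in\cL}R_jY_j$, where $S_\cH$ is the sum over edges inside $\cH$ and $Y_j=\sum_kA^-_{jk}R_k$. Then
\[
\sum_{j\in\cL}Y_jh_j=M-e(\cH)+Q,\qquad Q=\sum_{k\ne l}\mathsf C'_{kl}R_kR_l,
\]
with $0\le\mathsf C'\le\mathsf C$ entrywise. Let $F$ be a polynomial of degree at most two in the signs of $\cH$, and let $\varphi_F=\E[Fg]$. Apply \eqref{eq:zb} with $W=FY_j$. By hypercontractivity and Lemma~\ref{lem:order}, $\sum_j\|FY_jh_j^3\|_2\lesssim M^{3/2}\|F\|_2$. Hence
\begin{equation}\label{eq:phiF}
\varphi_F'+t\varphi_F=\frac\ii{\sqrt M}\E[FS_\cH g]-\frac tM\E[FQg]+\tO(M^{-1/2}\|F\|_2).
\end{equation}
By \eqref{eq:struct} and \eqref{eq:tO}, the right side is $\tO(\sqrt\delta\|F\|_2)$. If $\E F=0$, then $\varphi_F(0)=0$, and \eqref{eq:ode} gives $\varphi_F=\tO(\sqrt\delta\|F\|_2)$. By duality,
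\begin{equation}\label{eq:GHH}
\|\mathsf G_{\cH\cH}\|=\tO(\sqrt\delta).
\end{equation}
Now take $F=1$ in \eqref{eq:phiF}. The first term on the right is $\frac\ii2\langle\mathsf A_{\cH\cH},\mathsf G_{\cH\cH}\rangle=\tO(\delta)$, so
\begin{equation}\label{eq:epsG}
\eps(t)=-\frac tM\langle\mathsf C',\mathsf G\rangle+\tO(\delta).
\end{equation}

\emph{Step 2: the matrix $\mathsf G$.} Let $\mathsf E=\mathsf G-\varphi(t)(\ii t\mathsf A-t^2\mathsf K)$, a symmetric matrix with zero diagonal. We claim that
\begin{equation}\label{eq:E}
\|\mathsf E\|=\tO(\sqrt\delta).
\end{equation}
We know that $\|\mathsf E\|=\tO(1)$. Also $\|\mathsf E_{\cH\cH}\|=\tO(\sqrt\delta)$, by \eqref{eq:struct} and \eqref{eq:GHH}.

For $j\in\cL$ and $l\ne j$, identity \eqref{eq:zb} with $W=R_l$ reads $\mathsf G_{jl}=\ii t\varphi\mathsf A_{jl}+\ii t(\mathsf{AG})_{jl}+r_{jl}$, where $r_{jl}$ is the integral term. Substituting the definition of $\mathsf E$ gives
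\begin{equation}\label{eq:Erec}
\mathsf E_{jl}=\ii t(\mathsf{AE})_{jl}-\ii t^3\varphi\,(\mathsf{AK})_{jl}+r_{jl}.
\end{equation}
For a unit vector $x$ we have $\|h_j^3\sum_lx_lR_l\|_2\lesssim d_j^{3/2}$. So \eqref{eq:tO} and duality, applied row by row, give
\[
\|r\|=\tO\Big(M^{-3/2}\Big(\sum_{j\in\cL}d_j^3\Big)^{1/2}\Big)=\tO(\sqrt\delta).
\]

Next we show $\|(\mathsf{AK})_{\cL\cdot}\|\lesssim\sqrt\delta$. The products $\mathsf A_{\cL\cH}\mathsf K_{\cH\cdot}$ and $\mathsf A_{\cL\cL}\mathsf K_{\cL\cH}$ have this size by \eqref{eq:struct} and $\|\mathsf A\|=\sqrt2$. For the remaining product we have, entrywise,
\[
0\le\mathsf A_{\cL\cL}\mathsf K_{\cL\cL}\le\mathsf A_{\cL\cL}^3+\mathsf A_{\cL\cL}\mathsf A_{\cL\cH}\mathsf A_{\cH\cL}\le\mathsf A_{\cL\cL}^3+\mathsf K_{\cL\cH}\mathsf A_{\cH\cL}.
\]
The right side has norm $O(\beta^2+\sqrt\delta)=O(\sqrt\delta)$.

It follows from \eqref{eq:Erec} that
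\begin{align*}
\|\mathsf E_{\cL\cH}\|&\le|t|\beta\|\mathsf E_{\cL\cH}\|+\sqrt2|t|\,\|\mathsf E_{\cH\cH}\|+\tO(\sqrt\delta),\\
\|\mathsf E_{\cL\cL}\|&\le|t|\beta\|\mathsf E_{\cL\cL}\|+\sqrt2|t|\,\|\mathsf E_{\cH\cL}\|+\tO(\sqrt\delta).
\end{align*}
Substitute the first inequality into itself once. As $\beta^2\|\mathsf E\|=\tO(\sqrt\delta)$, we get $\|\mathsf E_{\cL\cH}\|=\tO(\sqrt\delta)$. The same argument applied to the second inequality completes the proof of \eqref{eq:E}.

\emph{Step 3: conclusion.} We have $\langle\mathsf C',A\rangle\le\langle A^2,A\rangle=6N(K_3)$. By Lemma~\ref{lem:order}, $\langle\mathsf C',\mathsf K\rangle\lesssim\delta M$. By \eqref{eq:struct} and \eqref{eq:E}, $\langle\mathsf C',\mathsf E\rangle=\tO(\delta M)$. Since $\varphi=\tO(1)$, equation \eqref{eq:epsG} gives $\eps(t)=\tO(\eta)$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
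Assume $\theta\ne0$, and let $n_j$ be the row sums. All row and column sums are at most $\lambda^2$, and $\nu\ge\lambda^2$. Note that
\begin{equation}\label{eq:cos}
0\le\E\cos\big(2\theta(y_1+\dots+y_k)\big)=\cos^{2k}(2\theta)\le e^{-4\theta^2k}.
\end{equation}

\emph{Case 1: the rows with $n_j\le\theta^{-2}$ contain at least $\nu/2$ ones.} Let $\Xi$ be the sum of $\sin^2(\theta(By)_j)$ over these rows. The product is at most $e^{-\Xi/2}$, and \eqref{eq:cos} gives $\theta^2\nu/6\le\E\Xi\le2\theta^2\nu$.

Put $x_j=\sin(2\theta(By)_j)$ on these rows and $x_j=0$ elsewhere, so that $\|x\|_2^2\le4\Xi$. By Taylor's formula, flipping one of the two signs in $y_i$ changes $\Xi$ by at most $2|\theta||(B^\top x)_i|+4\theta^2\sum_jB_{ji}$. The squares of these changes, over all signs, sum to at most $64\theta^2\lambda^2(\Xi+\theta^2\nu)$.

The logarithmic Sobolev inequality for fair signs \cite[Chapter 5]{BLM} implies $\operatorname{Ent}(e^f)\le\frac14\E[e^f\sum_a(f-f^{(a)})^2]$, where $f^{(a)}$ has the $a$-th sign flipped. Apply it to $f=-s\Xi$. The convex function $L(s)=\log\E e^{-s\Xi}$ satisfies $-L'(s)\le\E\Xi$ for $s\ge0$, so
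\[
sL'(s)-L(s)\le16s^2\theta^2\lambda^2(-L'(s)+\theta^2\nu)\le48s^2\theta^4\lambda^2\nu .
\]
Integrating gives $L(s)\le-s\theta^2\nu(\frac16-48s\theta^2\lambda^2)$. Take $s=\min\{\frac12,(576\theta^2\lambda^2)^{-1}\}$. Then $\E e^{-\Xi/2}\le\exp(-c\min\{\theta^2\nu,\nu/\lambda^2\})$, which suffices.

\emph{Case 2: the rows with $n_j>\theta^{-2}$ contain at least $\nu/2$ ones.} Scan these rows in nondecreasing order of $n_j$. Select a row if at least half of its ones lie in columns not met by previously selected rows, and call those columns \emph{new}. Let $j_1,\dots,j_k$ be the selected rows.

After the $l$-th selection, the set $I$ of columns met has size at most $ln_{j_l}$. Each row $j$ rejected before the next selection has $(B\mathbf 1_I)_j>n_j/2$ and $n_j\ge n_{j_l}$. Summing over these rows,
\[
n_{j_l}\sum n_j\le\sum n_j^2\le4\|B\mathbf 1_I\|_2^2\le4\lambda^2ln_{j_l}.
\]
Hence $\nu/2\le k\lambda^2+\sum_{l\le k}4\lambda^2l\le5k^2\lambda^2$.

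Keep only the factors $j_1,\dots,j_k$, and average over their new columns in reverse order. The new columns of $j_l$ do not occur in earlier selected rows, and there are at least $\theta^{-2}/2$ of them. By \eqref{eq:cos} and Cauchy--Schwarz, each step gives a factor at most $((1+e^{-2})/2)^{1/2}$. As $k\gtrsim\sqrt\nu/\lambda$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Write $\E_I$ for the average over the signs in $I$. It suffices to find disjoint sets $I_1,\dots,I_7$ such that each $\|\E_{I_a}g_*\|_2$ obeys the stated exponential bound. Indeed, each monomial of $F$ avoids one of these sets. So $F=\sum_aF_a$, where $F_a$ does not involve $I_a$ and $\|F_a\|_2\le\|F\|_2$. Then $|\E[F_ag_*]|\le\|F\|_2\|\E_{I_a}g_*\|_2$.

\emph{Case 1: $e(\cL)\le M/20$.} For $j\in\cL$, let $x_j$ be its number of neighbors in $\cH$. Then $\sum x_j\ge0.9M$ for small $\delta_0$. By \eqref{eq:struct},
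\[
\sum x_j(x_j-1)\le|\cH|\,M\|\mathsf K_{\cH\cH}\|\le M/10 .
\]
So at least $0.8M$ vertices have $x_j=1$. At most $M/10$ of them have a neighbor in $\cL$, and the others are leaves attached to $\cH$. Form seven disjoint sets of at least $M/20$ such leaves, avoiding the substituted vertex if there is one. For each, $|\E_{I_a}g_*|=|\cos\theta|^{|I_a|}\le e^{-t^2/40}$.

\emph{Case 2: $e(\cL)>M/20$.} Remove the substituted vertex from $\cL$; at least $M/40$ edges remain when $\delta_0$ is small. Distribute the remaining vertices independently and uniformly among fourteen classes $I_1,J_1,\dots,I_7,J_7$. Each $e(I_a,J_a)$ has mean of order $M$ and variance at most $\sum_{j\in\cL}d_j^2\lesssim\sqrt\delta M^2$. By Chebyshev's inequality, some outcome has $e(I_a,J_a)\gtrsim M$ for all $a$.

For $I=I_a$ and $J=J_a$, express $|\E_Ig_*|^2$ using two independent copies $R_I,R_I'$. The resulting phase is affine in the signs outside $I$. Averaging over those in $J$ gives
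\begin{equation}\label{eq:decouple}
\|\E_Ig_*\|_2^2\le\E\prod_{j\in J}\big|\cos\big(\theta(A_{JI}(R_I-R_I'))_j\big)\big| .
\end{equation}
Apply Lemma~\ref{lem:matrix} with $\nu\gtrsim M$ and $\lambda\le\beta\sqrt M\lesssim\delta^{1/4}\sqrt M$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:fixed}, \ref{thm:sparse} and \ref{thm:vary}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
$(i)$ By \eqref{eq:third} and Lemma~\ref{lem:fourth}, $\kappa_3=6N(K_3)/M^{3/2}$ and $\kappa_4=(24N(C_4)-2M)/M^2$. So the quantity $\eta$ of Proposition~\ref{prop:balanced} is comparable to $\sigma^{-1}+|\kappa_3|+|\kappa_4|$.

Suppose $\delta\le\delta_0$. Since $\eps(0)=0$, Proposition~\ref{prop:balanced} and Schwarz's lemma give $|\eps(t)|\lesssim\eta|t|(1+|t|)^{-3}$ on $\mathcal D$. Lemma~\ref{lem:fourier}$(a)$ then gives $\dist\lesssim\eta$. If $\delta>\delta_0$, this bound is trivial.

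In both cases $|\eps|\lesssim\eta$ on the disc $|t|\le c_0$; for $\delta>\delta_0$ this follows from exponential integrability. Lemma~\ref{lem:fourier}$(c)$ and $(d)$ give $\eta\lesssim\Lambda\le\alpha\eta+C_\alpha\dist$ for every $\alpha>0$. Taking $\alpha$ small proves $(i)$.

$(ii)$ For regular $p$, Proposition~\ref{prop:biased}$(a)$ gives $\dist\lesssim\ell$, and \eqref{eq:series} gives $|\eps|\lesssim\ell$ on a disc of constant radius. By Lemma~\ref{lem:fourier}$(c)$ and $(d)$,
\begin{equation}\label{eq:lower}
\Lambda\le\alpha\ell+C_\alpha\dist\qquad\text{for every }\alpha>0 .
\end{equation}
If $pq<\frac1{10}$, Lemma~\ref{lem:cum}$(a)$ gives $\ell\lesssim\sigma^{-1}+|\kappa_3|\le\Lambda$. Taking $\alpha$ small proves $(ii)$.

$(iii)$ The upper bounds follow from Proposition~\ref{prop:biased}$(a)$ and Lemma~\ref{lem:cum}$(a)$. By \eqref{eq:series} and Lemma~\ref{lem:cum}$(c)$, $|\eps|\lesssim\Lambda$ on a disc of constant radius. As before, this gives $\Lambda\lesssim\dist$. The same two results give
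\begin{equation}\label{eq:low}
|\eps(t)|\lesssim\Lambda|t|(1+|t|)^{-3}\qquad\text{for real }|t|\le c\sigma/\Delta .
\end{equation}

Now assume $\Delta\log^2M\le\sqrt M$. We may take $M$ large and $c\le\frac14$. Let $c/\Delta\le|\theta|\le\frac12$ and $w=2\min\{p,q\}$. Generate the coloring by placing each vertex in $I$ with probability $w/2$, in $J$ with probability $w/2$, and otherwise in neither. Vertices of $I\cup J$ receive fair signs, and the others receive the sign of $m$.

The count $e(I,J)$ has mean $w^2M/2$. By the bounded differences inequality and $D_2\le2M\Delta$, it exceeds $w^2M/4$ outside an event of probability $e^{-c'M/\Delta}$. Given $I$ and $J$, apply the decoupling \eqref{eq:decouple} and Lemma~\ref{lem:matrix} with $\lambda\le\Delta$. This gives $|\varphi(t)|\le2e^{-c''\log^2M}$. By Lemma~\ref{lem:fourier}$(e)$ and $\sigma\lesssim M$, the bound \eqref{eq:low} extends to $|t|\le\sigma/2$. Lemma~\ref{lem:fourier}$(a)$ now gives $\dist\lesssim\Lambda$.
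\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Here $m^2\ge\frac35$, so the upper bound is Proposition~\ref{prop:biased}$(a)$. By symmetry assume $p<\frac12$. For $p\le p_0$ the lower bound is Proposition~\ref{prop:biased}$(b)$. The remaining $p$ are regular, and the proof of Theorem~\ref{thm:fixed}$(ii)$ is uniform over them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vary}]
$(i)$ Convergence in law to $Z$ is equivalent to convergence in Kolmogorov distance. For $p\in\{0,1\}$, apply Theorem~\ref{thm:sparse}. Otherwise $p_n$ is eventually regular. Then Proposition~\ref{prop:biased}$(a)$, Lemma~\ref{lem:cum}$(a)$ and \eqref{eq:lower} give $\dist\lesssim\ell\lesssim\dist+\sigma^{-1/3}$.

$(ii)$ Now $\sigma^2\asymp m^2D_2+M$. Assume \eqref{eq:crit}. As in \cite{BFY}, we use the martingale in degree order:
\[
S=\sum_j\zeta_j\Big(md_j+\sum_kA^-_{jk}\zeta_k\Big).
\]
By Lemma~\ref{lem:order}, the fourth moments of its increments sum to $O(m^4D_4+M^{3/2})=o(\sigma^4)$. The sum $V$ of their conditional variances satisfies
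\[
V-\sigma^2=2vm\sum_{j,k}A^-_{jk}(d_j-1)\zeta_k+v\,\zeta^\top((A^-)^\top A^-)^\circ\zeta .
\]
So $\Var V\lesssim m^2\|(A^-)^\top d\|_2^2+\|\mathsf C\|^2$, and $\|\mathsf C\|=o(\sigma^2)$ by Lemma~\ref{lem:order}.

Rows of $A^-$ with $d_j\le\sqrt\sigma$ contribute at most $\sqrt\sigma\,d_k$ to the $k$-th entry of $(A^-)^\top d$. There are at most $2M/\sqrt\sigma$ other rows, so the last part of Lemma~\ref{lem:order} gives
\[
m^2\|(A^-)^\top d\|_2^2\lesssim m^2D_2\big(\sigma+M/\sqrt\sigma+\|\mathsf C\|\big)=o(\sigma^4).
\]
Thus $V/\sigma^2\to1$ in probability, and the martingale central limit theorem \cite[Corollary 3.1]{HH} gives $U\stackrel D\to N(0,1)$.

Conversely, assume $U\stackrel D\to N(0,1)$ and the proviso. The ratio $|m|\Delta/\sigma$ is bounded. Suppose it tends to $a>0$ along a subsequence. Along it, $M\ge\Delta\gtrsim\sqrt M/|m|$, so $m^2M\gtrsim1$. If $m^2M$ were bounded along a further subsequence, then $\Delta\asymp M$ there, which is excluded. So $m^2M\to\infty$, and $\Delta/\sigma^2\asymp1/(|m|\sigma)\to0$.

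The quadratic terms of \eqref{eq:S} containing $\zeta_1$ have total variance at most $\Delta$. Up to an error tending to zero in $L^2$, the variable $U$ is therefore $m\Delta\zeta_1/\sigma$ plus an independent variable. Hence $e^{-t^2/2}\le|\cos(at)|$, which fails at $t=\pi/(2a)$. This proves $|m|\Delta=o(\sigma)$.

It follows that $m^4D_4=o(\sigma^4)$, and that $m^2D_3\le|m|\Delta\cdot|m|\sqrt{D_2}\cdot2M=o(\sigma^4)$. Hypercontractivity holds uniformly for $p$ near $\frac12$ \cite[Chapter 10]{OD}, so $U^4$ is uniformly integrable and $\kappa_4\to0$. Lemma~\ref{lem:fourth} now gives $N(C_4)=o(\sigma^4)$.
\end{proof}

\section{Examples}\label{sec:ex}

The first example tunes stars against a clique so that the third cumulant cancels, while the degrees stay close to a lattice.

\begin{example}[Proof of Proposition~\ref{prop:sharp}]
Put $\alpha=3v/(2m^2)-1$, which is nonnegative exactly when $pq\ge\frac1{10}$. Let $G_n$ be the disjoint union of $K_n$ and $\lfloor\alpha n\rfloor$ stars with $n$ leaves. Obtain $G_n'$ by adding $\lfloor\sqrt n\rfloor$ stars with $n$ leaves and $\lfloor\sqrt n\rfloor$ stars with $\lfloor\sqrt2n\rfloor$ leaves.

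A connected motif on $k\ge2$ vertices has order $n^k$ copies in $K_n$, and $O(n^{k-1/2})$ copies in the added stars. So the motif counts of the two sequences are asymptotically equal. For both, $\sigma\asymp n^{3/2}$ and
\[
D_3=(1+\alpha)n^4+O(n^{7/2}),\qquad d^\top\!Ad=n^4+O(n^3).
\]
Lemma~\ref{lem:cum}$(a)$ and $(b)$ give $\Lambda=O(1/n)$, and Theorem~\ref{thm:fixed} gives $\dist\lesssim n^{-1/2}$.

The characteristic function factorizes over components. Up to a phase, a star with $k$ leaves contributes $pz^k+q\bar z^k$, where $z=\cos\theta+\ii m\sin\theta=e^{\ii m\theta+O(\theta^2)}$.

For $G_n$, take $\theta=\pi/(mn)$, so that $|t|\asymp\sqrt n$. Each star contributes $-1+O(1/n)$. On the clique write $\sum_iR_i=mn+Y$. Its contribution to $\theta S$ is a constant plus $\pi Y+\pi Y^2/(2mn)$. The factor $e^{\ii\pi Y}$ is constant by parity. So the clique's factor tends in modulus to $|\E e^{\ii\pi vZ^2/(2m)}|>0$, and hence $|\varphi(t)|\ge c>0$ for large $n$.

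Let $0\le\chi\le1$ be smooth, compactly supported and equal to one on $[-1,1]$. Put $f(x)=e^{\ii tx}\chi(x/b)$. For a large constant $b$, Chebyshev's inequality gives $|\E f(U)-\E f(Z)|\ge c/2$. Since $\|f'\|_1+\|f'\|_\infty\lesssim\sqrt n$, we conclude that $\dist\gtrsim n^{-1/2}$.

For $G_n'$, fix a large $b$ and let $\theta=x/n$ with $c/\Delta\le|\theta|\le b/n$. A pair of added stars, one of each size, contributes a factor whose modulus is
\[
|pe^{\ii mx}+qe^{-\ii mx}|\,|pe^{\ii\sqrt2mx}+qe^{-\ii\sqrt2mx}|+o(1),
\]
uniformly in $x$. This is bounded away from one, because $mx$ and $\sqrt2mx$ cannot both lie in $\pi\mathbb Z\setminus\{0\}$. Thus $|\varphi(t)|\le e^{-c_b\sqrt n}$ in this range. By \eqref{eq:low} and Lemma~\ref{lem:fourier}$(a)$ and $(e)$, we get $\limsup\sqrt n\,\dist\lesssim1/b$. As $b$ is arbitrary, $\dist=o(n^{-1/2})$. \qed
\end{example}

\begin{example}[Both moment conditions together do not suffice when $p_n\to\frac12$]\label{ex:window}
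Let $G_n=K_{2,n}$ and $m=a/\sqrt n$, so that $m^2M\asymp1$ and $\Delta\asymp M$. Then $S/\sqrt n$ converges, in law and in all moments, to $(\xi_1+\xi_2)(a+Z)$, where $\xi_1,\xi_2$ are fair signs and all three variables are independent. This limit is symmetric, with second moment $2(a^2+1)$ and fourth moment $8(a^4+6a^2+3)$. For $a^2=3+2\sqrt3$ we get $\E U^3\to0$ and $\E U^4\to3$. The limit nevertheless has an atom of mass $\frac12$ at zero.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{A} S. Athreya, B. B. Bhattacharya, Y. Dahiya, K. Das, S. Ghoshal, S. Maniyar and E. S. Roy. Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests. arXiv:2610.29215, 2026.
\bibitem{BKR} A. D. Barbour, M. Karo\'nski and A. Ruci\'nski. A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B} 47:125--145, 1989.
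\bibitem{BDMM} B. B. Bhattacharya, S. Das, S. Mukherjee and S. Mukherjee. Fluctuations of quadratic chaos. arXiv:2203.02850.
\bibitem{BDM} B. B. Bhattacharya, P. Diaconis and S. Mukherjee. Universal limit theorems in graph coloring problems with connections to extremal combinatorics. \emph{Ann. Appl. Probab.} 27:337--394, 2017.
\bibitem{BFY} B. B. Bhattacharya, X. Fang and H. Yan. Normal approximation and fourth moment theorems for monochromatic triangles. arXiv:2004.05732.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CSZ} Z.-J. Cai, Q.-M. Shao and Z.-S. Zhang. Refined Berry--Esseen bounds under local dependence. arXiv:2602.02217, 2026.
\bibitem{Fang} X. Fang. A universal error bound in the CLT for counting monochromatic edges in uniformly colored graphs. arXiv:1408.0509.
\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016. arXiv:1304.2934.
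\bibitem{HB} P. Hall and A. D. Barbour. Reversing the Berry--Esseen inequality. \emph{Proc. Amer. Math. Soc.} 90:107--110, 1984.
\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{JL} M. Janisch and T. Leh\'ericy. Berry--Esseen-type estimates for random variables with a sparse dependency graph. arXiv:2212.02590.
\bibitem{KS} M. Kwan and L. Sauermann. An algebraic inverse theorem for the quadratic Littlewood--Offord problem, and an application to Ramsey graphs. arXiv:1909.02089.
\bibitem{NP} I. Nourdin and G. Peccati. The optimal fourth moment theorem. arXiv:1305.1527.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{PS} N. Privault and G. Serafin. Berry--Esseen bounds for functionals of independent random variables. arXiv:2010.04387.
\bibitem{Tik} A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25:790--809, 1980.
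\end{thebibliography}

\end{document}
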